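\documentclass[12pt]{amsart}
\usepackage{hyperref,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Incompressible projective planes and positive curvature]{On incompressible projective planes in manifolds with positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A 2023 preprint of R. Schoen asserts two restrictions on the action of $\pi_1$ on $\pi_2$ for closed manifolds of
positive sectional curvature, one in odd dimensions and one in dimensions divisible by four. We do not give a simpler proof of these
statements, because both are false. The first fails for a two-fold quotient of a seven dimensional Aloff-Wallach space. The second fails
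for $S^2\times RP^2$, on which we construct a metric of positive curvature. Both examples are verified in full and by hand.
\end{abstract}

\maketitle

\section{Introduction}
The classical link between positive sectional curvature and the fundamental group is the theorem of J. L. Synge \cite{S}. A closed manifold
of positive curvature is orientable if its dimension is odd, and has fundamental group of order at most two if its dimension is even.
R. Schoen \cite{Sc} proposed to go further by using minimal two spheres in place of closed geodesics. He calls a map $RP^2\to M$
{\it incompressible} if the induced homomorphisms on $\pi_1$ and $\pi_2$ are both nonzero.

The main statement, Theorem 1.1 of \cite{Sc}, is that a closed odd dimensional manifold of positive curvature admits no such map, and that no
element of its fundamental group sends a nonzero class in $\pi_2$ to its negative. (The curvature hypothesis is omitted from the displayed
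statement, but appears in the abstract and is used in the proof.) Our original aim was to simplify the proof. This cannot be done,
since the statement has a counterexample.

\begin{theorem}\label{intro-odd} There is a closed seven dimensional manifold of positive curvature with $\pi_1=\mathbb Z_2$ and
$\pi_2=\mathbb Z$ for which the generator of $\pi_1$ acts on $\pi_2$ by $-1$. It contains an incompressible $RP^2$.
\end{theorem}

The manifold itself is not new. It is covered by the space $W=SU(3)/S^1_{1,1}$ of S. Aloff and N. Wallach \cite{AW}, which we treat as a
normal homogeneous space following B. Wilking \cite{W}. The quotient occurs in the work of K. Grove, B. Wilking and W. Ziller \cite{GWZ} as
a frame bundle over the orbifold obtained from $CP^2$ by dividing out complex conjugation. Our observation concerns its second homotopy
group. The proof consists of Section 2 and the first argument of Section 4.

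The second statement, Theorem 1.2 of \cite{Sc}, is that $\pi_1$ acts trivially on $\pi_2$ for a closed manifold of positive curvature
and dimension $4k$ with $\pi_1=\mathbb Z_2$. This fails for $k=1$.

\begin{theorem}\label{intro-even} The manifold $S^2\times RP^2$ has a metric of positive curvature. Its fundamental group is
$\mathbb Z_2$ and acts nontrivially on $\pi_2$.
\end{theorem}

S. Brendle and P.-K. Hung \cite{BH} recently constructed a metric of positive curvature on $S^2\times S^2$ by a third order perturbation of a
Cheeger-M\"uter metric, and F. Fang and Y. Wu \cite{FW} gave a second order construction. Their existence theorems do not assert
invariance under a free involution, and we do not use them.

We instead regard $S^2\times S^2$ as the unit sphere bundle of a rank three bundle over $S^2$ and shrink the fibers. The antipodal map of the
fibers is then an isometry by construction, and positivity of curvature reduces to an inequality along the geodesics of the base. This
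reduction is due to K. Tapp \cite{T1}, who extended a criterion of L. Chaves, A. Derdzinski and A. Rigas \cite{CDR} and studied the
case of $S^2\times\mathbb R^3$ in \cite{T2}. We prove the case we need, and then give an explicit solution of the strict inequality. The
solution uses a device from \cite{FW}: the axes of great circles are made to drift according to the equation of a rigid body, and a second
derivative along this drift supplies the last missing positivity. In particular Lemma \ref{drift} is theirs.

\section{A free involution in dimension seven}

Let $G=SU(3)$ and $K=S(U(2)\times U(1))$, and let
\[ H=\{\operatorname{diag}(z,z,\bar z^2):|z|=1\},\qquad W=G/H. \]
Since $H$ is central in $K$, the connected group $G\times K$ acts transitively on the closed seven manifold $W$ by
$(a,k)\cdot gH=agk^{-1}H$. The stabilizer of the coset $H$ is $\{(hk,k):h\in H,\ k\in K\}$. We give both factors the bi-invariant metric
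$-\operatorname{tr}(XY)$, and we give $W$ the metric for which $G\times K\to W$ is a Riemannian submersion. The following is known
\cite{AW,W}, and we recall the short proof.

\begin{lemma}\label{aw} The manifold $W$ has positive curvature.
\end{lemma}

\begin{proof} The orthogonal complement of the Lie algebra of the stabilizer consists of the pairs
\[ X(S,v)=\left(\begin{pmatrix}S&v\\-v^*&0\end{pmatrix},\begin{pmatrix}-S&0\\0&0\end{pmatrix}\right),
\qquad S\in\mathfrak{su}(2),\quad v\in\mathbb C^2. \]
By O'Neill's formula \cite{O}, an orthonormal pair $X_1,X_2$ in this space spans a plane of curvature at least $\frac14|[X_1,X_2]|^2$ in
$W$. Suppose then that $X(S_1,v_1)$ and $X(S_2,v_2)$ are independent and commute. The second factor gives $[S_1,S_2]=0$, and the upper
left block of the first factor then gives $v_1v_2^*=v_2v_1^*$. Thus each of the pairs $S_1,S_2$ and $v_1,v_2$ is linearly dependent over
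$\mathbb R$. The plane therefore contains nonzero vectors $X(S,0)$ and $X(0,v)$. Their bracket is $X(0,Sv)$, which is not zero because a
nonzero element of $\mathfrak{su}(2)$ is invertible. This is a contradiction.
\end{proof}

We now define
\[ \gamma(gH)=\bar gjH,\qquad j=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&1\end{pmatrix}\in K. \]

\begin{lemma}\label{involution} The manifold $W$ is simply connected with $\pi_2(W)=\mathbb Z$. The map $\gamma$ is an isometric
involution without fixed points which acts on $\pi_2(W)$ by $-1$.
\end{lemma}

\begin{proof} Complex conjugation is an automorphism of $G\times K$ which preserves the metric and the stabilizer, so $c(gH)=\bar gH$ is
an isometry. The map $\gamma$ is $c$ followed by the action of $(1,j^{-1})$. It is therefore an isometry homotopic to $c$. Since $j$ is real
and $j^2=\operatorname{diag}(-1,-1,1)\in H$, we have $\gamma^2=\mathrm{id}$.

If $gH$ were fixed, we would have $g^{-1}\bar g=hj^{-1}$ for some $h=\operatorname{diag}(z,z,\bar z^2)$ in $H$. The matrix
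$g^{-1}\bar g=\bar g^{\,t}\bar g$ is symmetric. But the $(1,2)$ and $(2,1)$ entries of $hj^{-1}$ are $z$ and $-z$. Hence there is no
fixed point.

Since $\pi_1(G)=\pi_2(G)=0$, the homotopy sequence of $H\to G\to W$ shows that $\pi_1(W)=0$ and that the boundary map
$\pi_2(W)\to\pi_1(H)=\mathbb Z$ is an isomorphism. Conjugation is a map of this fibration to itself which inverts the circle $H$. It
follows that $c$, and hence $\gamma$, acts on $\pi_2(W)$ by $-1$.
\end{proof}

\section{Two sphere bundles with positive curvature}

Let $\Sigma$ be a closed oriented surface with Gauss curvature $\kappa>0$. Let $E$ be an oriented Euclidean bundle of rank three over
$\Sigma$ with a metric connection $\nabla^E$, and let $B$ be a smooth field of quadratic forms on $E$. We encode the curvature of $\nabla^E$ in the
section $F$ of $E$ for which
\[ R^E(X,N)q=q\times F \]
whenever $X,N$ is an oriented orthonormal tangent basis. If $b$ is a parallel section of $E$ along a unit speed geodesic, we set
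\begin{equation}\label{Q}
f=\langle F,b\rangle,\qquad Q(b)=f^2-\frac{(f')^2}{\kappa}+B(b)'',
\end{equation}
where primes denote derivatives along the geodesic. Evaluating at the initial point gives a quadratic form $Q$ on $E_p$ for each unit
vector $X\in T_p\Sigma$. Up to the normalization of $B$, the next lemma is a case of the criterion of \cite{T1}.

\begin{lemma}\label{criterion} If $Q$ is positive definite for every $X$, then the unit sphere bundle $S(E)$ has a metric of positive
curvature which is invariant under $q\mapsto-q$.
\end{lemma}

\begin{proof} The connection splits the tangent space at a unit vector $q\in E_p$ as $T_p\Sigma\oplus q^\perp$. For small $\ep>0$ we
define a metric by
\[ |(X,u)|^2=|X|^2+\ep^2h_\ep(u,u),\qquad h_\ep(u,u)=|u|^2-\frac{\ep^2}{2}B(q\times u). \]
The antipodal map takes $(q,X,u)$ to $(-q,X,-u)$, so it is an isometry. The projection to $\Sigma$ is a Riemannian submersion, and we let
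$A$ and $T$ be its O'Neill tensors. All of the estimates below are uniform by compactness.

Let $e_1,e_2$ be the horizontal lift of a local oriented orthonormal frame. Let $e_3=u_3/\ep$ and $e_4=u_4/\ep$, where $u_3,u_4$ is an
$h_\ep$-orthonormal vertical frame which is smooth in $\ep$ up to $\ep=0$. The vertical part of $[e_1,e_2]$ is
$-R^E(e_1,e_2)q=F\times q$. Thus for $i\leq2$ and $k,l\geq3$,
\begin{equation}\label{AT}
\langle A_{e_1}e_2,e_k\rangle=\frac\ep2h_\ep(F\times q,u_k),\qquad
\langle T_{e_k}e_l,e_i\rangle=-\frac12(\mathcal L_{e_i}h_\ep)(u_k,u_l).
\end{equation}
Parallel transport preserves $h_0$, so these functions are $O(\ep)$ and $O(\ep^2)$ respectively, together with their derivatives in
fixed coordinates. The brackets of the frame have length $O(\ep^{-1})$, so the connection coefficients are $O(\ep^{-1})$. Therefore
\[ A=O(\ep),\qquad T=O(\ep^2),\qquad \nabla A=O(1),\qquad \nabla T=O(\ep). \]

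We view the curvature $R$ as a symmetric form on bivectors. Let $X,Y$ be horizontal and $U,V$ vertical, forming an orthonormal basis.
O'Neill's equations (\cite{O}, or \cite[Theorem 9.28]{B}) show that every component of $R$ with two horizontal and two vertical arguments is
$O(1)$, and that
\begin{equation}\label{rough}
\begin{gathered}
R(X\wedge Y,X\wedge Y)=\kappa+O(\ep^2),\qquad R(U\wedge V,U\wedge V)=\ep^{-2}+O(1),\\
R(X\wedge U,U\wedge V)=O(\ep).
\end{gathered}
\end{equation}

Two components are needed more precisely. Write $U$ as a positive multiple of $(0,u)$, where $u$ is a unit vector of $E$. Transport $q$, $u$
and $Y$ in parallel along the geodesic of $\Sigma$ with velocity $X$, and let $b=q\times u$, a parallel unit section. The curve $q$
is a horizontal geodesic. The field $J=(0,u)$ comes from a variation through horizontal lifts of the same geodesic, so it is a Jacobi field
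and $J'=A_XJ+T_JX$. Its length is $\ep\rho$, where $\rho^2=1-\frac12\ep^2B(b)$. If we extend $U$ as $J/|J|$, it follows that $U'$ has
horizontal part $A_XU$ and vertical part $O(\ep^2)$. By (\ref{AT}) the function $a=\langle A_XY,U\rangle$ satisfies
\[ a=\pm\frac\ep2f+O(\ep^3),\qquad a'=\pm\frac\ep2f'+O(\ep^3), \]
and $|A_XU|=|a|$ because $\Sigma$ is a surface. The Jacobi equation now gives
\begin{equation}\label{mixed}
R(X\wedge U,X\wedge U)=|U'|^2-\frac{\rho''}{\rho}=\frac{\ep^2}4\big(f^2+B(b)''\big)+O(\ep^4).
\end{equation}
Next, O'Neill's equation for three horizontal arguments says that $R(X\wedge Y,X\wedge U)$ equals
$\pm\langle(\nabla_XA)_XY,U\rangle+O(|A||T|)$. We have $X'=0$, and $Y'$ is vertical so that $A_XY'$ is horizontal. Thus
$\langle(\nabla_XA)_XY,U\rangle=a'-\langle A_XY,U'\rangle$, and
\begin{equation}\label{cross}
R(X\wedge Y,X\wedge U)=\pm\frac\ep2f'+O(\ep^3).
\end{equation}

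Now take any tangent plane, and diagonalize on it the squared length of the horizontal projection. This gives an orthonormal basis whose
horizontal parts are orthogonal, and whose vertical parts are therefore orthogonal as well. We may write it as $\alpha_1X+\beta_1V$,
$\alpha_2Y+\beta_2U$ with $X,Y,U,V$ as above, ordered so that $|\alpha_2|\leq|\alpha_1|$ and hence $|\beta_1|\leq|\beta_2|$. A nonzero multiple
of the wedge product of this basis has the form
\[ \sigma=c_1\,X\wedge Y+\ep^{-1}c_2\,X\wedge U+\ep c_3\,V\wedge U+\ep^{-1}c_4\,V\wedge Y, \]
where
\[ c_1^2+c_2^2+c_3^2=1,\qquad |c_4|\leq|c_2|,\qquad c_2c_4=\ep^3c_1c_3. \]
In particular $c_4^2\leq|c_2c_4|\leq\ep^3$. In the expansion of $R(\sigma,\sigma)$ the coefficient of $c_2c_4$ is $O(\ep^{-2})$, those of
$c_1c_4$, $c_3c_4$ and $c_4^2$ are bounded, and those of $c_1c_3$ and $c_2c_3$ are $O(\ep)$. These six terms thus contribute $O(\ep)$. The
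other four are given by (\ref{rough}), (\ref{mixed}) and (\ref{cross}), and we obtain
\begin{align*}
R(\sigma,\sigma)&=\kappa c_1^2\pm f'c_1c_2+\frac14\big(f^2+B(b)''\big)c_2^2+c_3^2+O(\ep)\\
&=\kappa\Big(c_1\pm\frac{f'}{2\kappa}c_2\Big)^2+\frac14Q(b)c_2^2+c_3^2+O(\ep).
\end{align*}
Since $X$, $b$ and $(c_1,c_2,c_3)$ are unit vectors, the sum of the three main terms has a positive lower bound independent of $\ep$ and of
the plane. The curvature is therefore positive for small $\ep$.
\end{proof}

To satisfy the hypothesis we need an identity from \cite[Section 3]{FW}. On $\mathbb R^3$, with coordinates $L=(L_1,L_2,L_3)$, consider the
vector field
\[ \D=(L_3,0,L_1)\times L=(-L_1L_2,\ L_1^2-L_3^2,\ L_2L_3), \]
acting on functions by differentiation, and the linear functions
\[ \chi=\sqrt2L_1+L_2,\qquad \psi=2\sqrt2L_1-L_2. \]

\begin{lemma}\label{drift} There is $\eta>0$ such that $\chi^2+\eta\D^2(\psi^2)>0$ on the unit sphere.
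\end{lemma}

\begin{proof} We have $\D|L|^2=0$ and $\D\psi=L_3^2-L_1^2-2\sqrt2L_1L_2=|L|^2-\chi^2$. On the unit sphere this gives
\[ \D^2(\psi^2)=2(1-\chi^2)^2-4\psi\chi\,\D\chi, \]
which is positive in an open neighborhood of the circle $\chi=0$. Outside this neighborhood $\chi^2$ has a positive lower bound, so any small
$\eta$ will do.
\end{proof}

\begin{lemma}\label{solution} There are a metric on $S^2$ with $\kappa>0$, a metric connection on $E=TS^2\oplus\mathbb R$, and a field $B$
for which $Q$ is positive definite for every $X$.
\end{lemma}

\begin{proof} We fix $\eta$ as in Lemma \ref{drift}, and use two further small parameters $\delta,s>0$.

We first choose the metric. Identify a covector at $p\in S^2\subset\mathbb R^3$ with a vector $\xi\perp p$, and put $L=p\times\xi$. Let
$g_\delta$ be the metric for which the squared length of this covector is $|L|^2+2\delta L_1L_3$. It depends smoothly on $\delta$ and is round
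for $\delta=0$, so $\kappa>0$ for small $\delta$. The components of $L$ are the Hamiltonians of the rotations about the coordinate axes.
Hence the geodesic flow is $p'=\omega\times p$, $\xi'=\omega\times\xi$ with $\omega=L+\delta(L_3,0,L_1)$, and it follows that
\begin{equation}\label{euler} L'=\omega\times L=\delta\,\D(L). \end{equation}
Along a unit speed geodesic with oriented orthonormal frame $X=p'$, $N$, the covector $\xi$ is the $g_\delta$-dual of $X$. As $X$ is obtained
from $N$ by a quarter turn, there is a smooth one-form $\lambda$ on $S^2$ such that $\lambda(N)=\psi(L)$ for every such frame.

We next choose the connection and the field $B$. Give $E=TS^2\oplus\mathbb Re$ the metric and orientation for which $X,N,e$ is an oriented
orthonormal basis. Regard $\chi$ also as a function of $p\in S^2$, and let $w=1/\sqrt2+s\chi$. With $\nabla^\delta$ the Levi-Civita connection
of $g_\delta$, we define for tangent fields $Y,Z$
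\begin{gather*}
\nabla^E_Ye=wY,\qquad \nabla^E_YZ=\nabla^\delta_YZ-w\langle Y,Z\rangle e,\\
B(xe+Z)=\frac3{16}x^2+2sx\,d\chi(Z)+\frac{\eta s^2}{\delta^2}\lambda(Z)^2.
\end{gather*}
This connection is metric, and from the definition
\[ R^E(X,N)e=dw(X)N-dw(N)X,\qquad \langle R^E(X,N)N,X\rangle=\kappa-w^2. \]
Therefore $F=\operatorname{grad}w+(\kappa-w^2)e$.

Write a section along a geodesic as $b=xe+yX+s^{-1}zN$. It is parallel exactly when
\begin{equation}\label{parallel} x'=wy,\qquad y'=-wx,\qquad z'=0. \end{equation}
Setting $m=d\chi(N)$, we have
\begin{align*}
f&=(\kappa-w^2)x+mz+s\,d\chi(X)y,\\
B(b)&=\frac3{16}x^2+2x\big(mz+s\,d\chi(X)y\big)+\frac\eta{\delta^2}\big(\psi(L)z+s\lambda(X)y\big)^2.
\end{align*}
Thus for fixed $\delta$, the coefficients of $Q$ as a form in $(x,y,z)$ are polynomials in $s$ whose coefficients are smooth functions on the
unit tangent bundle. As $s\to0$ the form converges uniformly to
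\begin{equation}\label{limit}
Q_\delta=f^2-\frac{(f')^2}\kappa+\Big(\frac3{16}x^2+2mxz\Big)''+\eta\,\D^2(\psi^2)(L)\,z^2,
\end{equation}
where now $f=(\kappa-\frac12)x+mz$ and the derivatives are computed from (\ref{parallel}) with $w=1/\sqrt2$. In the last term we have
applied (\ref{euler}) twice, which cancels the factor $\delta^{-2}$ exactly.

The expression (\ref{limit}) is smooth in $\delta$ up to $\delta=0$, if we identify the unit tangent bundles by rescaling. So $Q_\delta$ converges
uniformly to the same expression $Q_0$ for the round metric. In that case $\kappa=1$, and both $L=N=p\times X$ and $m=\chi(N)$ are constant
along each geodesic. Hence
\[ f=\frac x2+mz,\qquad (f')^2=\frac{y^2}8,\qquad (x^2)''=y^2-x^2,\qquad (2mxz)''=-mxz. \]
The terms in $xz$ cancel, and we are left with
\[ Q_0=\frac{x^2+y^2}{16}+\big(\chi^2+\eta\D^2(\psi^2)\big)(N)\,z^2. \]
This is positive definite by Lemma \ref{drift}. By compactness we may fix $\delta>0$ so that $\kappa>0$ and $Q_\delta$ is everywhere positive
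definite, and then fix $s>0$ so that $Q$ is everywhere positive definite.
\end{proof}

\section{Nontrivial actions of $\pi_1$ on $\pi_2$ in positive curvature}

We now pass to quotients. We identify $\pi_2(M)$ with $\pi_2(\tilde M)=H_2(\tilde M)$, where $\tilde M$ is the universal cover, so that
$\pi_1(M)$ acts through the deck transformations. We begin with the odd dimensional example, Theorem \ref{intro-odd}.

\begin{theorem} The closed seven manifold $M=W/\langle\gamma\rangle$ has positive curvature. It has $\pi_1=\mathbb Z_2$ and
$\pi_2=\mathbb Z$, the generator of $\pi_1$ acts on $\pi_2$ by $-1$, and it contains an incompressible $RP^2$.
\end{theorem}

\begin{proof} All but the last assertion follow from Lemmas \ref{aw} and \ref{involution}. For the last, join a point of $W$ to its image
under $\gamma$ by a path. This path followed by its image gives a map $\phi$ from the equator of $S^2$ to $W$ with
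$\phi(-x)=\gamma\phi(x)$. Since $W$ is simply connected we can extend $\phi$ over the upper hemisphere, and the same formula then extends it
over the lower hemisphere.

The antipodal map of $S^2$ reverses orientation. So if we alter the first extension by a generator $\alpha$ of $\pi_2(W)$, the class
$[\phi]$ changes by $\alpha-\gamma_*\alpha=2\alpha\neq0$. We may therefore assume that $[\phi]\neq0$. The induced map $RP^2\to M$ is then
nonzero on $\pi_2$, and it sends the generator of $\pi_1(RP^2)$ to $\gamma$. A homotopy makes it smooth.
\end{proof}

We now prove Theorem \ref{intro-even}.

\begin{theorem} The manifold $S^2\times RP^2$ has a metric of positive curvature. Its fundamental group is $\mathbb Z_2$ and acts
nontrivially on $\pi_2$.
\end{theorem}

\begin{proof} Let $E=TS^2\oplus\mathbb R$. By Lemmas \ref{criterion} and \ref{solution}, $S(E)$ has a metric of positive curvature which
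descends to the bundle of lines in $E$. Since $E$ is trivial, this bundle is $S^2\times RP^2$. The deck transformation of its universal cover is
$(p,q)\mapsto(p,-q)$, which acts on $\pi_2=\mathbb Z\oplus\mathbb Z$ by $(k,l)\mapsto(k,-l)$.
\end{proof}

\begin{remark} We point out one step which fails in both proofs in \cite{Sc}, using the notation of that paper. A space $H(Z)$ of
holomorphic normal sections is given a basis $s_j$ which is orthonormal for the complex bilinear metric and satisfies $Ts_j=\bar s_j$. Here
$T$ is a complex linear involution commuting with conjugation. From this basis a maximal isotropic subspace $V\subset H(Z)$ with
$TV=\bar V$ is said to be obtained. But if $s=\sum a_js_j$ lies in such a subspace, then so does $T\bar s=\sum\bar a_js_j$, and isotropy
gives $0=(s,T\bar s)=\sum|a_j|^2$. Thus no such subspace exists when $\dim H(Z)\geq2$. Our examples do not depend on this remark.
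\end{remark}

\begin{remark} The examples refute the two theorems of \cite{Sc} as stated. We have not decided whether the first holds in dimension five
or in odd dimensions above seven, or whether the second holds in dimension $4k$ for $k\geq2$.
\end{remark}

\end{document}
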